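\documentclass[preprint,12pt]{elsarticle}
\usepackage{geometry,amssymb,amsthm,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jj}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{frontmatter}
\title{A Sampling Theorem for Complex-Order Self-Similar Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractional stable processes are not bandlimited, and their paths can be very irregular. In this paper, we show that they can nevertheless be recovered exactly from a discrete set of samples, and we find the critical sampling density. Consider a self-similar stable process of non-integer real or complex order, sampled at points $\pm t_n$ with nonincreasing gaps. The samples determine the whole process almost surely if and only if $\sum_n 1/(nt_n)=\infty$. The only exception is fractional Brownian motion, which no discrete set determines. In particular, a non-Gaussian linear fractional stable motion is a function of its values at the points $\log n$. The same holds for Gaussian processes of non-real order driven by a real noise. We also show that an arbitrarily short interval determines the process on a half-line, and on the whole line for two-sided models such as the well-balanced stable motion.
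\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Sampling and Self-Similar Random Processes}

A bandlimited signal is determined by its samples on a sufficiently fine grid. Self-similar processes have details at every scale, so one expects a discrete set of samples to leave part of the process unknown. For fractional Brownian motion (fBm), this is indeed what happens.

The standard heavy-tailed counterpart of fBm is the linear fractional stable motion (LFSM)
\begin{equation}\label{eq:lfsm}
S(t)=\int_\R\big(\kappa(t-y)-\kappa(-y)\big)\,W(\dd y),\qquad
\kappa(x)=c_+x_+^{H-1/\alpha}+c_-x_-^{H-1/\alpha},
\end{equation}
where $W$ is a symmetric $\alpha$-stable (S$\alpha$S) white noise and $x_\pm^r=|x|^r\mathbf 1_{\pm x>0}$ \cite{ST}. It is called well-balanced when $c_+=c_-$. Amini, Fageot and Unser \cite{AFU} embedded these processes in a family $S^{\gamma,\alpha}_{a,b}$ with a complex Hurst index, obtained by applying an integrator of complex order $\gamma$ to $W$. We ask how much of such a process is determined by its samples, when nonlinear reconstruction is allowed.

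\subsection{Related Works}

Exact sampling theorems for random signals usually rest on gaps in the spectrum \cite{Lloyd} or on a finite rate of innovation \cite{VMB}. The processes considered here have neither. Work on their reconstruction has therefore concentrated on optimal approximation. The best interpolator of fBm is a fractional spline \cite{BU}, splines remain optimal for first-order stable models \cite{ATWU}, and linear predictors for stable fields are studied in \cite{KSS}; see \cite{Unser} for an overview. Perfect interpolation of random fields from their restriction to a subdomain is known as maximal rigidity. The results of \cite{GL,LR} obtain it from zeros of the spectrum.

The analytic ingredient of our positive results is the antilocality of fractional operators: a nonzero function and its fractional derivative cannot both vanish on an open set. This principle goes back to M.~Riesz \cite{Riesz}. Complex powers are treated in \cite{Liess}, one-sided operators in \cite{Ishikawa}, and several orders at once in \cite{FL}; see also \cite{GSU}. The closest result to ours is due to Motta \cite{Motta}, who finds discrete sets on which a deterministic function and its fractional Laplacian cannot both vanish. There, both functions are sampled. Here, only the process is sampled, and its fractional derivative is a white noise with no point values. We are not aware of an earlier exact sampling theorem for fractional stable processes.

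\subsection{Contributions and Outline}

\begin{enumerate}
\item \textit{A sampling theorem with a sharp threshold.} For nonincreasing gaps, the samples $S(\pm t_n)$ determine $S$ if and only if $\sum 1/(nt_n)=\infty$, unless $S$ is an fBm (Theorem~\ref{th:main}). The threshold does not depend on $\alpha,\gamma,a,b$. Theorem~\ref{th:general} covers irregular sets.
\item \textit{Exact extrapolation.} With the same exception, any interval determines $S$ on a half-line or on the whole line (Theorem~\ref{th:window}). For instance, the future of a non-Gaussian well-balanced LFSM can be predicted without error.
\end{enumerate}

Two mechanisms are at work. For $\alpha<2$, the driving noise can be separated locally from any smooth function, so the samples reveal both $S$ and its fractional derivative. For $\alpha=2$ and non-real $\gamma$, the processes $S$ and $\overline S$ are linked by a nonlocal operator. In both cases, two realizations with the same samples give rise to a pair of functions to which antilocality applies.

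Section~\ref{sec:op} states the uniqueness property of the operators, and Section~\ref{sec:proc} contains the results on processes. The lemmas are gathered in Section~\ref{sec:lem} and the proofs in Section~\ref{sec:proofs}. Section~\ref{sec:conc} concludes.

\section{Complex Fractional Operators and their Uniqueness Properties}\label{sec:op}

\subsection{Homogeneous Symbols}

We write $\widehat f(\omega)=\int f(x)\ee^{-\jj\omega x}\dd x$. The spaces of compactly supported test functions, Schwartz functions and tempered distributions are $\mathcal D$, $\mathcal S$ and $\mathcal S'$. The constants $C,c>0$ may change from line to line. For $\eta\in\C$ and $a,b\in\C\setminus\{0\}$, let
\[
h^\eta_{a,b}(\omega)=a\,\omega_+^\eta+b\,\omega_-^\eta,\qquad\omega\neq0 .
\]

\begin{definition}
The symbol $q=h^\eta_{a,b}$ is \emph{causal} if $a/b=\ee^{\jj\pi\eta}$ and \emph{anticausal} if $a/b=\ee^{-\jj\pi\eta}$. Two distributions $u,w\in\mathcal S'$ form a \emph{$q$-pair} if $\widehat w=q\,\widehat u$ on $\R\setminus\{0\}$.
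\end{definition}

For an integer $p\ge0$ with $\real\eta+p>-1$, let $D_{q,p}$ be the inverse Fourier transform of $(\jj\omega)^pq(\omega)$. Away from the origin, $\omega_\pm^\beta$ has the inverse transform $\Gamma(\beta+1)(\mp\jj x)^{-\beta-1}/2\pi$ \cite{GS}. Hence
\begin{equation}\label{eq:D}
D_{q,p}(x)=d_+x_+^{-1-\eta-p}+d_-x_-^{-1-\eta-p},\qquad x\ne0,
\end{equation}
where $d_+$ is a nonzero multiple of $a\ee^{\jj\pi\eta/2}-b\ee^{-\jj\pi\eta/2}$. Thus $d_+=0$ exactly when $q$ is anticausal.

\subsection{Uniqueness for Pairs}

For a nondecreasing function $\Omega:[0,\infty)\to[0,\infty)$, we set
\[
\J(\Omega)=\int_1^\infty\frac{\Omega(x)}{x^2}\,\dd x .
\]

\begin{theorem}\label{th:pair}
Let $(u,w)$ be a $q$-pair, where $q$ is not anticausal.
\begin{enumerate}[(i)]
\item Let $\varphi\in\mathcal D$ and $\J(\Omega)=\infty$. If $|u*\varphi(x)|+|w*\varphi(x)|\le x^C\ee^{-\Omega(x)}$ for all large $x>0$, then $u*\varphi=0$.
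\item If $u$ and $w$ vanish on an open interval $I$, then $u=0$ on $(-\infty,\sup I)$.
\end{enumerate}
\end{theorem}

Part (ii) is classical antilocality, and part (i) is a version at infinity. We prove both in the form that we need.

\section{Sampling of Self-Similar Stable Processes}\label{sec:processes}\label{sec:proc}

\subsection{The Processes}

Throughout, $0<\alpha\le2$, $a,b\in\C\setminus\{0\}$ and $h=h^\gamma_{a,b}$. We assume that
\[
\gamma\in\C\setminus\Z,\qquad\real\gamma>0,\qquad H=\gamma+\tfrac1\alpha-1,\qquad \real H\in(0,\infty)\setminus\Z,
\]
and we put $k=\lceil\real H\rceil$. Let $W$ be the real S$\alpha$S white noise, so that $\mathbb E\,\ee^{\jj W(f)}=\exp(-\|f\|_\alpha^\alpha)$ for real $f\in L_\alpha$. Define
\begin{gather}
\kappa(x)=\frac{\Gamma(1-\gamma)}{2\pi}\Big(\frac{(-\jj x)^{\gamma-1}}a+\frac{(\jj x)^{\gamma-1}}b\Big),\nonumber\\
\kappa_t(y)=\kappa(t-y)-\sum_{j<k}\frac{t^j}{j!}\kappa^{(j)}(-y),\qquad S(t)=W(\kappa_t).\label{eq:S}
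\end{gather}
Here $\widehat\kappa=1/h$ away from the origin, and $\kappa_t$ is the kernel of the integrator of \cite[Theorem~2.9]{AFU}. So $S$ is the $H$-self-similar process $S^{\gamma,\alpha}_{a,b}$ of \cite[Proposition~3.2]{AFU}, in the range where it has point values. The family contains every LFSM \eqref{eq:lfsm} with $\max(0,\frac1\alpha-1)<H<1$ and $H\ne\frac1\alpha$.

By Lemma~\ref{lem:quad} and the Minlos theorem, $S(\varphi)=W(\int\kappa_t\varphi(t)\dd t)$ has a version in $\mathcal S'$. By the same lemma, $S(t)$ is continuous in probability, and it is the limit in probability of $S(\varphi_n)$ when $\varphi_n$ is an approximate identity at $t$. If $\widehat\varphi\in\mathcal D(\R\setminus\{0\})$, then the moments of $\varphi$ vanish and the sum in \eqref{eq:S} drops out. Using a countable dense family of such $\varphi$, we see that $(S,W)$ is almost surely an $h$-pair. Since $W$ is real, $(S,\overline S)$ is then a pair for the symbol $h(\omega)/\overline{h(-\omega)}$. We set
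\begin{equation}\label{eq:q}
q=h\quad\text{if }\alpha<2,\qquad\qquad q=h^{2\jj\imag\gamma}_{a/\bar b,\;b/\bar a}\quad\text{if }\alpha=2 .
\end{equation}

The symbol $q$ is both causal and anticausal exactly when $\alpha=2$, $\gamma\in\R$ and $|a|=|b|$. In that case, $S$ is a constant multiple of the real fBm of order $k$ \cite{Perrin}, and we simply say that $S$ \emph{is an fBm}.

\begin{definition}
A set $\Lambda\subset\R$ \emph{determines} $S(t)$ if $S(t)$ is measurable with respect to the completion of $\sigma(S(s):s\in\Lambda)$. It \emph{determines $S$} if this holds for every $t\in\R$.
\end{definition}

\subsection{The Sampling Theorem}

\begin{theorem}\label{th:main}
Let $0<t_1<t_2<\cdots$ tend to infinity, with $t_{n+1}-t_n$ eventually nonincreasing. If $S$ is not an fBm, then
\[
\{\pm t_n:n\ge1\}\ \text{determines } S\quad\Longleftrightarrow\quad\sum_{n\ge1}\frac1{n\,t_n}=\infty .
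\]
If $S$ is an fBm, then only dense sets determine $S$.
\end{theorem}

For example, the points $\pm(\log n)^\beta$ determine $S$ if and only if $\beta\le1$. The equivalence follows from a statement about irregular sets.

\begin{theorem}\label{th:general}
Let $\Lambda\subset\R$ be countable and let $\Omega\ge0$ be nondecreasing.
\begin{enumerate}[(i)]
\item Suppose that $S$ is not an fBm, that $\J(\Omega)=\infty$, and that $\dist(x,\Lambda)\le\ee^{-\Omega(|x|)}$ for all large $|x|$. Then $\Lambda$ determines $S$. If $q$ is not anticausal, the bound is needed only for large positive $x$.
\item Suppose that $\J(\Omega)<\infty$ and that $|t-t'|\ge c\,\ee^{-\Omega(|t|)}$ for all distinct $t,t'\in\Lambda$. Then $\Lambda$ determines $S(t)$ for at most $2k$ points $t\notin\Lambda\cup\{0\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\alpha<2$ and $c_+\ne0$, then the symbol of the LFSM \eqref{eq:lfsm} is not anticausal. The sequence $(S(\log n))_{n\ge2}$ therefore determines the process on the whole line, negative times included.
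\end{remark}

\subsection{Extrapolation from an Interval}

\begin{theorem}\label{th:window}
Let $I$ be a nonempty bounded open interval. If $q$ is not anticausal, then $I$ determines $S(t)$ for all $t\le\sup I$. If $q$ is not causal, then $I$ determines $S(t)$ for all $t\ge\inf I$. In particular, $I$ determines $S$ when $q$ is neither causal nor anticausal.
\end{theorem}

The last case includes all processes with $a=b$ other than fBm.

\section{Useful Lemmas}\label{sec:lem}

The first four lemmas serve the positive results. The last three serve Theorem~\ref{th:general}(ii).

\begin{lemma}\label{lem:PW}
Let $F$ be a continuous function of polynomial growth, with $\widehat F$ supported in a half-line. If $\J(\Omega)=\infty$ and $|F(x)|\le x^C\ee^{-\Omega(x-1)}$ for all large $x>0$, then $F=0$.
\end{lemma}

\begin{proof}
Take $\chi\ne0$ with $\widehat\chi\in\mathcal D$. The function $F\chi\in L_2$ has its spectrum in a half-line, and $\int\log|F\chi|\,(1+x^2)^{-1}\dd x=-\infty$. By the Paley--Wiener theorem on the logarithmic integral \cite{Koosis}, $F\chi=0$. The zeros of $\chi$ are isolated, so $F=0$.
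\end{proof}

\begin{lemma}\label{lem:quad}
Let $R\ge1$ and $0<\varepsilon\le1$. If $\lambda$ is a complex measure on $\{(t,t')\in[-R,R]^2:|t-t'|\le\varepsilon\}$, with total variation $\|\lambda\|$, then
\[
\Big\|\int(\kappa_t-\kappa_{t'})\,\dd\lambda\Big\|_\alpha\le CR^C\varepsilon^c\|\lambda\| .
\]
Consequently, $\|\int\kappa_t\varphi(t)\dd t\|_\alpha\le CR^C\|\varphi\|_1$ for $\varphi$ supported in $[-R,R]$.
\end{lemma}

\begin{proof}
For $|y|>2R$, Taylor's formula gives $|\partial_t\kappa_t(y)|\le CR^{k-1}|y|^{\real\gamma-1-k}$. This bound is in $L_\alpha$ at infinity because $\real H<k$.

For $|y|\le2R$, we treat the two parts of \eqref{eq:S} separately. The sums over $j$ differ by at most $C\varepsilon R^k\sum_{j<k}|y|^{\real\gamma-1-j}$, which is locally in $L_\alpha$ because $\real H>k-1$. For the first part, let $r=\max(1,\alpha)$. Our assumptions give $\real\gamma-1+1/r>0$, and we fix $c\in(0,1)$ below this number. On $|t-y|\le2\varepsilon$, both $\kappa(t-y)$ and $\kappa(t'-y)$ have $L_r$ norm $O(\varepsilon^c)$. Elsewhere, their difference is at most $C\varepsilon^c|t-y|^{\real\gamma-1-c}$, which is locally in $L_r$. Minkowski's inequality in $L_r$, followed by H\"older's inequality on $[-2R,2R]$, gives the claim.

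The last statement follows from $\kappa_0=0$ by joining $0$ to $t$ in $\lceil R\rceil$ equal steps.
\end{proof}

\begin{lemma}\label{lem:local}
For each $\delta>0$ there is a distribution $P$, supported in $[-\delta,\delta]$, with the following property. For every $h$-pair $(u,w)$, the distribution $w-P*u$ is a smooth function whose derivatives have polynomial growth.
\end{lemma}

\begin{proof}
Let $\zeta\in\mathcal D$ equal $1$ near $0$. High derivatives of $(1-\zeta)h$ are integrable against any given power of $\omega$. So $\mathcal F^{-1}\{(1-\zeta)h\}$ agrees with a Schwartz function outside each neighbourhood of $0$, and it can be written as $P+P_1$ with $P_1\in\mathcal S$. Then $w-P*u=(\mathcal F^{-1}\zeta)*w+P_1*u$.
\end{proof}

The next lemma is a sign test. It quantifies the classical fact that a drift can be detected in a non-Gaussian stable noise. Fix $\beta\in\mathcal D(0,1)$ with $\beta\ge0$ and $\int\beta=1$. When an interval $[x,x+Qr]$ is cut into $Q$ cells of length $r$, we write $\beta_i(y)=r^{-1}\beta((y-x)/r-i)$ for $0\le i<Q$.

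\begin{lemma}\label{lem:drift}
Let $W,W'$ be S$\alpha$S white noises with an arbitrary joint law. For $0<\tau\le1$,
\[
\mathbb P\Big(\min_{i}\,(W-W')(\beta_i)>\tau\,r^{1/\alpha-1}\Big)\le\frac C{Q\tau^2}.
\]
\end{lemma}

\begin{proof}
The variables $\xi_i=r^{1-1/\alpha}W(\beta_i)$ are i.i.d.\ with a fixed S$\alpha$S law, and so are the variables $\xi_i'$ defined from $W'$. On the event in question, $\#\{i:\xi_i>\tau\}\ge\#\{i:\xi'_i>0\}$. The first count has mean at most $Q/2-cQ\tau$, the second has mean $Q/2$, and both have variance at most $Q/4$. Apply Chebyshev's inequality to each.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $\J(\Omega)<\infty$. There is an even function $m(x)\ge(2+|x|)\ee^{\Omega(|x|)}$, nondecreasing in $|x|$, with the following properties.
\begin{enumerate}[(i)]
\item $m(\lambda x)\le m(x)^{\lambda^2}$ for $\lambda\ge1$.
\item For each $K\ge1$ there is $K'$ such that $m(s)^K\le m(t)^{K+1}m(s-t)^{K'}$ for all $s,t$. In particular, $m(s)\le Cm(t)^2$ when $|s-t|\le1$.
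\item There is an entire function $B$, real on $\R$, with $B(0)=1$ and $|B(z)|\le C_K\ee^{|\imag z|}m(|z|)^{-K}$ for every $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_1(x)=\Omega(x)+\log(2+x)$ and $\Omega_2(x)=2\int_1^\infty\Omega_1(xv)v^{-3}\dd v$. Then $\Omega_2\ge\Omega_1$ is nondecreasing, $\Omega_2(x)/x^2$ is nonincreasing, and $\J(\Omega_2)\le2\J(\Omega_1)<\infty$. Thus $m(x)=\ee^{\Omega_2(|x|)}$ satisfies (i).

For (ii), let $\lambda^2=1+1/K$. If $|s|\le\lambda|t|$, then $m(s)^K\le m(t)^{K+1}$ by (i). Otherwise $|s-t|\ge(1-1/\lambda)|s|$, and (i) bounds $m(s)^K$ by a power of $m(s-t)$.

For (iii), we use Ingham's product \cite{Ingham}. Since $\sum_l2^{-l}\Omega_2(2^{l+1})<\infty$, there are integers $N_l$ with $N_l/\Omega_2(2^{l+1})\to\infty$ and $\sum_l2^{-l}N_l<\infty$. Choose $l_0$ with $\ee\sum_{l\ge l_0}2^{-l}N_l\le1$, and set
\[
B(z)=\prod_{l\ge l_0}\Big(\frac{\sin(\ee2^{-l}z)}{\ee2^{-l}z}\Big)^{N_l}.
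\]
The bound $|\sin z/z|\le\ee^{|\imag z|}\min(1,1/|z|)$ gives $|B(z)|\le\ee^{|\imag z|-N_l}$ for $2^l\le|z|<2^{l+1}$ and $l\ge l_0$.
\end{proof}

We next split $\kappa$ into a cardinal series and a rapidly decaying remainder. Let $\Phi(z)=B(z)\sin(\pi z)/(\pi z)$, and let $\Theta=\theta+\Z$ be a shifted grid. For $j\in\Theta$ and $t\notin\Theta$, define
\begin{equation}\label{eq:F}
\begin{gathered}
F_j(y)=\Phi(y-j),\qquad G_t(y)=\sum_{j\in\Theta}\kappa(t-j)F_j(y),\\
F_t(y)=\kappa(t-y)-G_t(y).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:split}
Suppose that $s\in\Theta$ or $\dist(s,\Theta)\ge c\,m(s)^{-4}$. For all $K$, all integers $r\ge0$ and all real $y\ne s$,
\[
|F_s^{(r)}(y)|\le C_{K,r}\,m(s)^4\big(1+|y-s|^{-1-r}\big)\,m(y-s)^{-K}.
\]
In the second case, we also have $|G_s^{(r)}(y)|\le C_r\,m(s)^4$ for $|y-s|\le1$.
\end{lemma}

\begin{proof}
On the strip $|\imag z|\le1$, we have $|\Phi(z)|\le C_Km(\real z)^{-K}$. Cauchy's estimates settle the case $s\in\Theta$. In the other case,
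\[
|\kappa(s-j)|\le Cm(s)^4(1+|s-j|)^{\real\gamma},\qquad j\in\Theta .
\]
So $G_s$ is $O(m(s)^4)$ on the part of the strip with $|\real y-s|\le42$. This gives the bound on $G_s$, and the bound on $F_s$ for $|y-s|\le41$.

Now let $y\notin\Theta$ lie in the strip, with $d=|\real y-s|\ge40$. Extend $\kappa(s-z)$ analytically to the half-plane, $\real z>s$ or $\real z<s$, that contains $y$. Choose a rectangle $\mathcal C$ around $y$ whose points are at distance between $d/4$ and $d/2$ from $y$, and whose vertical sides meet $\Theta+\frac12$. By the residue theorem,
\[
\kappa(s-y)-\sum_{j\text{ inside }\mathcal C}\kappa(s-j)F_j(y)=\frac1{2\pi\jj}\oint_{\mathcal C}\frac{\sin\pi(y-\theta)}{\sin\pi(z-\theta)}\,\frac{B(y-z)\kappa(s-z)}{z-y}\,\dd z .
\]
On $\mathcal C$, we have $|\sin\pi(z-\theta)|\ge c\,\ee^{\pi|\imag z|}$. Hence the integral is at most $C_Kd^{\real\gamma}m(d/4)^{-K}$. The terms with $j$ outside $\mathcal C$ satisfy $|y-j|\ge d/4$, and their sum is at most $C_Km(s)^4m(d/4)^{-K}$. Since $K$ is arbitrary and $d\le m(d)\le m(d/4)^{16}$, we obtain $|F_s(y)|\le C_Km(s)^4m(d)^{-K}$. This extends to $y\in\Theta$ by continuity, and Cauchy's estimates finish the proof.
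\end{proof}

Let $V\subset\C$ be the real linear span of the values of $\kappa$. It is a line or all of $\C$, and it is $\C$ when $\gamma\notin\R$. In either case, $\rho^{1-\gamma}V=V$ for $\rho>0$.

\begin{lemma}\label{lem:block}
For each $p\ge1$ there are a finite set $\mathcal N\subset[-1,1]\setminus\{0\}$ and a real-linear map $z\mapsto\sigma_z$ from $V$ to the real measures on $\mathcal N$, such that
\[
\int\kappa(-y)\,\dd\sigma_z=z,\qquad\int y^j\,\dd\sigma_z=0\quad(0\le j<p).
\]
\end{lemma}

\begin{proof}
It suffices to show that the vectors $(\kappa(-y),1,y,\dots,y^{p-1})$, for $0<|y|\le1$, span $V\times\R^p$. Suppose that $\zeta\in V$ and that $\real(\bar\zeta\kappa(-y))$ agrees with a polynomial on this range. On each side of $0$, it is a combination of the non-integer powers $|y|^{\gamma-1}$ and $|y|^{\bar\gamma-1}$. So the polynomial is zero. Then $\zeta$ is orthogonal to these values of $\kappa$, which span $V$, and $\zeta=0$.
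\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:pair}}

Let $q=h^\eta_{a,b}$, $f=u*\varphi$ and $g=w*\varphi$. Then $(f,g)$ is a $q$-pair, and all derivatives of $f$ and $g$ are $O(|x|^N)$ at infinity for one $N$. We take $p$ so large that the kernels \eqref{eq:D} are integrable at infinity against $|x|^N$ and against the power $x^C$ in (i). Their convolutions with $f$ are then smooth functions of polynomial growth. Testing against functions with Fourier transform in $\mathcal D(\R\setminus\{0\})$ shows that the convolution theorem holds away from $\omega=0$.

(i) Let $\ell$ be the anticausal symbol of order $\eta$ that agrees with $q$ for $\omega>0$. By assumption, $q-\ell$ has no zero for $\omega<0$. For $\psi\in\mathcal D(-1,1)$, set
\[
F=\psi^{(p)}*g-D_{\ell,p}*\psi*f .
\]
The kernel $D_{\ell,p}*\psi$ is smooth and vanishes on $(1,\infty)$. So $F(x)$ depends only on the values of $f$ and $g$ on $[x-1,\infty)$. Since $\Omega$ is nondecreasing, $|F(x)|\le x^C\ee^{-\Omega(x-1)}$ for large $x$. Moreover,
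\[
\widehat F=(\jj\omega)^p\,\widehat\psi\,(q-\ell)\,\widehat f\quad\text{on }\R\setminus\{0\},
\]
which vanishes for $\omega>0$. Lemma~\ref{lem:PW} gives $F=0$. As $\psi$ is arbitrary, $\widehat f$ vanishes for $\omega<0$. A second use of Lemma~\ref{lem:PW} gives $f=0$.

(ii) Fix $x_0\in I$, and let $\varphi$ be supported so close to $0$ that $f$ and $g$ vanish near $x_0$. The function $g^{(p)}-D_{q,p}*f$ has its spectrum in $\{0\}$, so it is a polynomial. Its derivatives of high order vanish at $x_0$, which means that
\[
\int D_{q,p}(x_0-y)\,f(y)\,(x_0-y)^{-n}\,\dd y=0\quad\text{for all large }n.
\]
The variable $1/(x_0-y)$ is bounded on the support of $f$. By the Weierstrass theorem, $D_{q,p}(x_0-y)f(y)=0$ for $y\ne x_0$. Since $d_+\neq0$, we get $f=0$ on $(-\infty,x_0)$. Now let $\varphi$ tend to the Dirac impulse and $x_0$ to $\sup I$. \qed

\subsection{Proof of Theorem \ref{th:general}(i)}\label{sec:suff}

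Reversing time exchanges $a$ and $b$, and hence causal and anticausal symbols. As $S$ is not an fBm, we may assume that $q$ is not anticausal. We use the hypothesis only for positive $x$.

\emph{Step 1: two copies.} Let $(S',W')$ be a conditionally independent copy of $(S,W)$ given the samples on $\Lambda$. It suffices to prove that $S=S'$ almost surely in $\mathcal S'$. Indeed, each $S(\varphi)$ is then a function of the samples, and so is each $S(t)$. Put
\[
u=S-S',\qquad w=W-W'\ \text{ if }\alpha<2,\qquad w=\overline u\ \text{ if }\alpha=2 .
\]
By \eqref{eq:q}, $(u,w)$ is almost surely a $q$-pair.

Let $\psi\in\mathcal D(-R,R)$, and suppose that each point of its support is within $\varepsilon\le\frac12$ of $\Lambda$. Choose a Borel map $\pi$ from this support to a finite subset of $\Lambda$, with $|\pi(t)-t|\le2\varepsilon$. The sum $\int S(\pi(t))\psi(t)\dd t$ is the same for both copies. It differs from $S(\psi)$ by $W(\int(\kappa_t-\kappa_{\pi(t)})\psi(t)\dd t)$. By Lemma~\ref{lem:quad} and the tail bound for stable laws,
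\begin{equation}\label{eq:tail}
\mathbb P\big(|u(\psi)|>\lambda R^C\varepsilon^c\|\psi\|_1\big)\le C\lambda^{-\alpha},\qquad\lambda>0 .
\end{equation}

\emph{Step 2: decay of $u$.} Let $\vartheta>0$ be small. For large integers $n$, put $M=M_n=\lceil\ee^{\vartheta\Omega(n-2)}\rceil$. Each point of $[n-2,n+3]$ is within $(M/2)^{-1/\vartheta}$ of $\Lambda$. Let $\Psi_n$ be a deterministic family of test functions supported in this interval. Suppose that its cardinality and the $L_1$ norms of its members are at most $C(nM)^{C_0}$, with $C_0$ independent of $\vartheta$. Apply \eqref{eq:tail} with $\lambda=(n^2\,\#\Psi_n)^{1/\alpha}$. If $\vartheta$ is small enough in terms of $C_0$, the Borel--Cantelli lemma gives, almost surely,
\begin{equation}\label{eq:family}
\max_{\psi\in\Psi_n}|u(\psi)|\le n^C/M\quad\text{for all large }n .
\end{equation}
We shall use three such families, and we fix one $\vartheta$ that suits all of them. From here on, $C$ may depend on the sample path.

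Fix a real $\varphi\in\mathcal D(-1,1)$. The first family consists of the functions $\varphi(x-\cdot)$ with $x\in n+M^{-1}\{0,\dots,M\}$. Since $(u*\varphi)'$ has polynomial growth, \eqref{eq:family} yields
\begin{equation}\label{eq:udecay}
|u*\varphi|\le n^C/M\quad\text{on }[n,n+1].
\end{equation}

\emph{Step 3: decay of $w$.} We claim that \eqref{eq:udecay} also holds for $w$. This is clear when $\alpha=2$, so let $\alpha<2$. Lemma~\ref{lem:local} with $\delta=1$ gives
\[
w=\real(P*u)+f,
\]
where $f$ is a real smooth function and $f'$ has polynomial growth. The second family is the first one with $P*\varphi$ in place of $\varphi$. It shows that $P*u*\varphi$ satisfies \eqref{eq:udecay}. It remains to bound $f$.

Because $\alpha<2$, there is an integer $L\ge1$ with $L(\frac12-\frac1\alpha)+\frac32-\frac1\alpha\le-1$. Cut $[n,n+1]$ into $M$ blocks of length $1/M$, and cut each block into $Q=n^2M^L$ cells of length $r=n^{-2}M^{-L-1}$. With $\tau=M^{(1-L)/2}$, we have
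\[
Q\tau^2=n^2M,\qquad\tau\,r^{1/\alpha-1}\le n/M .
\]
Apply Lemma~\ref{lem:drift} to each block, and also with $W$ and $W'$ exchanged. The failure probabilities add up to $O(n^{-2})$. Hence, almost surely for large $n$, every block contains a cell with $w(\beta_i)\le n/M$ and a cell with $w(\beta_i)\ge-n/M$.

The third family consists of the functions $P(-\cdot)*\beta_i$ over all cells of all blocks. Their $L_1$ norms are $O(r^{-C})$, since $P$ has finite order. So $|(P*u)(\beta_i)|\le n^C/M$ by \eqref{eq:family}. Each $f(\beta_i)$ is an average of $f$ over a cell. Thus every block contains a point where $f\le n^C/M$ and a point where $f\ge-n^C/M$. Since $|f'|\le n^C$, we get $|f|\le n^C/M$ on $[n,n+1]$. Only the values of $f$ on $[n-1,n+2]$ enter $f*\varphi$ on $[n,n+1]$, so the claim follows with $M_{n-1}$ in place of $M_n$.

\emph{Step 4: conclusion.} Almost surely,
\[
|u*\varphi(x)|+|w*\varphi(x)|\le x^C\ee^{-\vartheta\Omega(x-4)}\quad\text{for all large }x .
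\]
Theorem~\ref{th:pair}(i) gives $u*\varphi=0$. Letting $\varphi$ run through a countable approximate identity, we obtain $u=0$. \qed

\subsection{Proof of Theorem \ref{th:general}(ii)}

\emph{Step 1: reduction to a Gaussian problem.} For $\alpha<2$, let $\mu$ be the completely random positive measure with $\mathbb E\exp(-\int f\dd\mu)=\exp(-\int(2f)^{\alpha/2})$ for $f\ge0$. For $\alpha=2$, let $\mu$ be twice Lebesgue measure. We may realize $W$ so that, given $\mu$, it is Gaussian white noise with control measure $\mu$. For each $t$, we have $\kappa_t\in L_2(\mu)$ almost surely. For an interval $I$, scaling and the negative moments of positive stable laws give
\begin{equation}\label{eq:mu}
\mathbb E\,\mu(I)^{-1/2}=C|I|^{-1/\alpha}.
\end{equation}

Since $S(0)=0$, we may assume that $0\notin\Lambda$. Let $e_0,\dots,e_{2k}$ be distinct points outside $\Lambda\cup\{0\}$. For almost every $\mu$, we shall construct a real $g\in L_2(\mu)$ such that
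\begin{equation}\label{eq:goal}
\int\kappa_t\,g\,\dd\mu=0\ \text{ for all }t\in\Lambda,\qquad\int\kappa_{e_i}\,g\,\dd\mu\ne0\ \text{ for some }i .
\end{equation}
Given $\mu$, the Gaussian variable $W(g)$ is then independent of the samples and correlated with $S(e_i)$. So $\Lambda$ cannot determine all of $S(e_0),\dots,S(e_{2k})$, which proves the theorem.

\emph{Step 2: the index set.} Let $m$ be as in Lemma~\ref{lem:weight}, and let $\Lambda'=\Lambda\cup\{e_0,\dots,e_{2k}\}$. Distinct points $t,t'\in\Lambda'$ satisfy $|t-t'|\ge c/m(t)$. So a unit interval containing $x$ has at most $Cm(x)^2$ points of $\Lambda'$, and $\sum_{t\in\Lambda'}m(t)^{-4}<\infty$. For small $c$, the set of $\theta\in(0,1)$ with $\dist(t,\theta+\Z)<c\,m(t)^{-4}$ for some $t\in\Lambda'$ has measure less than $1$. Fix $\theta$ outside this set, and put $\Theta=\theta+\Z$ and $T=\Lambda'\cup\Theta$. Then $0\notin T$, and
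\begin{equation}\label{eq:T}
\sum_{t\in T}m(t)^{-4}<\infty,\qquad|s-t|\ge c\,m(t)^{-8}\quad\text{for distinct }s,t\in T .
\end{equation}
Let $V_t=V$ for $t\in\Lambda'$ and $V_t=\R$ for $t\in\Theta$. The function $F_t$ of \eqref{eq:F} takes its values in $V_t$. For $s,t\in T$ and $|y-t|\le1$, Lemmas~\ref{lem:split} and \ref{lem:weight}(ii) give, for every $K$,
\begin{equation}\label{eq:Fbound}
|F_s^{(r)}(y)|\le C_{K,r}\,m(t)^5\big(1+|y-s|^{-1-r}\big)\,m(s-t)^{-K}.
\end{equation}

\emph{Step 3: almost biorthogonal measures.} Put
\[
p=\lceil\real\gamma\rceil,\qquad A=8(p+1)+10,\qquad\rho_t=\varepsilon\,m(t)^{-A},
\]
where $\varepsilon>0$ is small. Constants do not depend on $\varepsilon$ unless indicated. For $t\in\Theta$ and $z\in\R$, let $\sigma_{t,z}=z\delta_t$. For $t\in\Lambda'$ and $z\in V$, let $\sigma_{t,z}$ be the image under $y\mapsto t+\rho_ty$ of the measure $\sigma_{z'}$ of Lemma~\ref{lem:block}, where $z'=\rho_t^{1-\gamma}z$. We claim that, for $s,t\in T$,
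\begin{equation}\label{eq:leak}
\Big|\int F_s\,\dd\sigma_{t,z}-z\mathbf 1_{s=t}\Big|\le C_K\,\varepsilon\,m(t)^{-5}\,m(s-t)^{-K}|z| .
\end{equation}
For $t\in\Theta$, the left side is zero, because $F_s(t)=\mathbf 1_{s=t}$. For $t\in\Lambda'$, we have $\int\kappa(t-y)\dd\sigma_{t,z}=z$ by homogeneity. Moreover, $\sigma_{t,z}$ has total variation $O(\rho_t^{1-\real\gamma}|z|)$ and annihilates polynomials of degree less than $p$. For smooth $F$, Taylor's formula therefore gives
\[
\Big|\int F\,\dd\sigma_{t,z}\Big|\le C\rho_t|z|\sup_{|y-t|\le\rho_t}|F^{(p)}(y)| .
\]
Take $F=G_t$ when $s=t$, and $F=F_s$ otherwise. In the second case, $|y-s|\ge c\,m(t)^{-8}$ by \eqref{eq:T}. So Lemma~\ref{lem:split} and \eqref{eq:Fbound} bound the supremum by $C_Km(t)^{A-5}m(s-t)^{-K}$, and \eqref{eq:leak} follows.

We now make these measures absolutely continuous with respect to $\mu$. Replace each point mass $\delta_x$ in $\sigma_{t,z}$ by $\mu|_{I_x}/\mu(I_x)$, where $I_x=[x,x+\rho_t^{p+3}]$. Call the resulting measure $g_{t,z}\,\mu$. It has total variation $O(\rho_t^{-p}|z|)$. The intervals $I_x$ are at distance at least $c\rho_t$ from $s$, except when $s=t\in\Theta$, and in that case $F_s'$ is bounded. By \eqref{eq:Fbound}, the replacement changes the integral of $F_s$ by at most
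\[
C_K\,\rho_t^{-p}|z|\cdot\rho_t^{p+3}\cdot m(t)^5\rho_t^{-2}\,m(s-t)^{-K}.
\]
Hence \eqref{eq:leak} also holds for $g_{t,z}\,\mu$, with constants that do not depend on $\mu$.

Finally, $\|g_{t,z}\|_{L_2(\mu)}\le c_t|z|$, where $c_t=C\rho_t^{-p}\sum_x\mu(I_x)^{-1/2}$ and the sum has a bounded number of terms. By \eqref{eq:mu}, $\mathbb E\,c_t\le C_\varepsilon m(t)^{K_0}$ with $K_0=A(p+(p+3)/\alpha)$. Put $K_1=K_0+p+4$. By \eqref{eq:T}, the series $\sum_tc_tm(t)^{-K_1}$ has finite expectation. So, almost surely,
\begin{equation}\label{eq:cost}
\sup_{t\in T}c_t\,m(t)^{-K_1}<\infty .
\end{equation}

\emph{Step 4: interpolation.} Let $\mathcal X$ be the real Banach space of families $x=(x_t)_{t\in T}$, with $x_t\in V_t$ and norm $\sum_t|x_t|m(t)^{K_1}$. Define
\[
(\mathcal Mx)_s=\sum_{t\in T}\int F_s\,g_{t,x_t}\,\dd\mu .
\]
By Lemma~\ref{lem:weight}(ii), there is $K$ with $m(s)^{K_1+4}\le m(t)^{K_1+5}m(s-t)^K$. For this $K$,
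\[
\sum_{s\in T}m(t)^{-5}m(s-t)^{-K}m(s)^{K_1}\le m(t)^{K_1}\sum_{s\in T}m(s)^{-4}.
\]
Together with \eqref{eq:leak}, this gives $\|\mathcal M-{\rm Id}\|\le C\varepsilon$. Fix $\varepsilon$ so small that $\mathcal M$ is invertible, and fix $\mu$ satisfying \eqref{eq:cost}.

Choose $v\in V\setminus\{0\}$. For $\lambda\in\R^{2k+1}$, let $d\in\mathcal X$ have the entries $d_{e_i}=\lambda_iv$, and zeros elsewhere. Put $x=\mathcal M^{-1}d$ and $g=\sum_tg_{t,x_t}$. The function $g$ is real, it depends linearly on $\lambda$, and it lies in $L_2(\mu)$ by \eqref{eq:cost}. Since $K_1\ge Ap+p$, we also have
\[
\int(1+|y|)^p|g|\,\dd\mu\le C_\varepsilon\sum_t|x_t|\,m(t)^{Ap+p}<\infty .
\]
For small $\varepsilon$, the support of $g$ is at a positive distance from $0$ and from each $t\in\Lambda'$. On this support, the functions $\kappa(t-y)$, $\kappa^{(j)}(-y)$ and $\sum_{j\in\Theta}|\kappa(t-j)F_j(y)|$ are $O((1+|y|)^p)$. We may therefore integrate term by term. We get $\int F_sg\,\dd\mu=d_s$ for all $s\in T$, and then, by \eqref{eq:F},
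\[
\int\kappa(t-y)\,g(y)\,\mu(\dd y)=d_t+\sum_{j\in\Theta}\kappa(t-j)\,d_j=d_t,\qquad t\in\Lambda' .
\]
The conditions $\int\kappa^{(j)}(-y)g(y)\mu(\dd y)=0$, for $0\le j<k$, are $2k$ real linear equations in $\lambda\in\R^{2k+1}$. For a nonzero solution, $\int\kappa_tg\,\dd\mu=d_t$ on $\Lambda'$. This is \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{th:main}}

Suppose that the gaps $\Delta_n=t_{n+1}-t_n$ are nonincreasing for $n\ge n_0$. Let $\Omega=\log^+(1/\Delta_n)$ on $[t_n,t_{n+1})$ for $n\ge n_0$, and $\Omega=0$ before $t_{n_0}$. If $\J(\Omega)=\infty$, then $\Delta_n\to0$ and Theorem~\ref{th:general}(i) applies. If $\J(\Omega)<\infty$, then Theorem~\ref{th:general}(ii) applies.

Let $N(x)=\#\{n:t_n\le x\}$. The monotonicity of the gaps gives
\[
N(x)\le n_0+x\,\ee^{\Omega(x)},\qquad\ee^{\Omega(x)}\le1+N(x+1).
\]
Hence $\J(\Omega)$ is infinite exactly when
\[
\int_{t_1}^\infty\frac{\log N(x)}{x^2}\,\dd x=\sum_{n\ge2}\frac1{t_n}\log\frac n{n-1}
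\]
is infinite. This proves the equivalence.

Now let $S$ be an fBm. After multiplying $S$ by a constant, we may assume that $b=\bar a$, so that $\kappa$ is real. If $\Lambda$ is not dense, choose a nonzero real $\varphi\in\mathcal D$ that vanishes on $\Lambda$ and near $0$. The function $g=\mathcal F^{-1}\{h\widehat\varphi\}$ is real and lies in $L_2$. By Plancherel's theorem,
\[
\int\kappa_t\,g=\frac1{2\pi}\int\Big(\ee^{\jj\omega t}-\sum_{j<k}\frac{(\jj\omega t)^j}{j!}\Big)\widehat\varphi(\omega)\,\dd\omega=\varphi(t).
\]
So $W(g)$ is independent of the samples and correlated with $S(t)$ whenever $\varphi(t)\ne0$. \qed

\subsection{Proof of Theorem \ref{th:window}}

By time reversal, it suffices to treat the case where $q$ is not anticausal. Define $(u,w)$ as in Section~\ref{sec:suff}, with $\Lambda=I\cap\mathbb Q$. Letting $\varepsilon\to0$ in \eqref{eq:tail} shows that $u=0$ on $I$ almost surely. If $\alpha=2$, then $w=\overline u$ also vanishes on $I$.

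If $\alpha<2$, then Lemma~\ref{lem:local}, used with arbitrarily small $\delta$, shows that $w$ is a smooth function on $I$. Fix a compact subinterval with rational endpoints, and cut it into $Q$ cells of length $r$. Take $\tau=Q^{c-1/2}$ with $0<c<\min(\frac12,\frac1\alpha-\frac12)$. As $Q\to\infty$, we have $Q\tau^2\to\infty$ and $\tau r^{1/\alpha-1}\to0$. By Lemma~\ref{lem:drift}, the probability that $w$ is strictly positive on the subinterval is zero. The same holds for $-w$. So $w=0$ on $I$ almost surely.

Theorem~\ref{th:pair}(ii) now gives $S=S'$ on $(-\infty,\sup I)$. Hence $I$ determines $S(t)$ for $t<\sup I$, and also at $\sup I$ by continuity in probability. \qed

\section{Conclusion}\label{sec:conc}

For sampling sets with monotone gaps, we have found exactly when a fractional stable process of non-integer order is determined by its samples. The criterion is the same for all parameters, and fractional Brownian motion is the only exception. Heavy tails and a non-real order each make exact reconstruction and exact extrapolation possible. These results assume noiseless samples, and we make no claim of numerical stability. Integer orders, processes without point values, and sets that satisfy neither hypothesis of Theorem~\ref{th:general} are not covered.

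\begin{thebibliography}{99}
\bibitem{AFU} A. Amini, J. Fageot, M. Unser, Complex-order scale-invariant operators and self-similar processes, arXiv:2206.10688 (2022).
\bibitem{ATWU} A. Amini, P. Th\'evenaz, J. P. Ward, M. Unser, On the linearity of Bayesian interpolators for non-Gaussian continuous-time AR(1) processes, IEEE Trans. Inf. Theory 59 (2013).
\bibitem{BU} T. Blu, M. Unser, Self-similarity: Part II. Optimal estimation of fractal processes, IEEE Trans. Signal Process. 55 (2007).
\bibitem{FL} A. Feizmohammadi, Y.-H. Lin, Entanglement principle for the fractional Laplacian with applications to inverse problems, arXiv:2412.13118 (2024).
\bibitem{GS} I. M. Gelfand, G. E. Shilov, Generalized Functions, Vol. 1, Academic Press, 1964.
\bibitem{GL} S. Ghosh, J. L. Lebowitz, Generalized stealthy hyperuniform processes: maximal rigidity and the bounded holes conjecture, arXiv:1707.04328 (2017).
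\bibitem{GSU} T. Ghosh, M. Salo, G. Uhlmann, The Calder\'on problem for the fractional Schr\"odinger equation, Anal. PDE 13 (2020).
\bibitem{Ingham} A. E. Ingham, A note on Fourier transforms, J. London Math. Soc. 9 (1934).
\bibitem{Ishikawa} Y. Ishikawa, Antilocality and one-sided antilocality for stable generators on the line, Tsukuba J. Math. 10 (1986).
\bibitem{KSS} W. Karcher, E. Shmileva, E. Spodarev, Extrapolation of stable random fields, arXiv:1107.1654 (2011).
\bibitem{Koosis} P. Koosis, The Logarithmic Integral I, Cambridge University Press, 1988.
\bibitem{LR} R. Lachi\`eze-Rey, Maximal rigidity of random measures and uniqueness pairs: stealthy processes, quasicrystals and periodicity, arXiv:2512.10686 (2025).
\bibitem{Liess} O. Liess, Antilocality of complex powers of elliptic differential operators with analytic coefficients, Ann. Scuola Norm. Sup. Pisa 9 (1982).
\bibitem{Lloyd} S. P. Lloyd, A sampling theorem for stationary (wide sense) stochastic processes, Trans. Amer. Math. Soc. 92 (1959).
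\bibitem{Motta} R. Motta, Uniqueness and non-uniqueness pairs for the fractional Laplacian, arXiv:2604.12997 (2026).
\bibitem{Perrin} E. Perrin, R. Harba, C. Berzin-Joseph, I. Iribarren, A. Bonami, $n$th-order fractional Brownian motion and fractional Gaussian noises, IEEE Trans. Signal Process. 49 (2001).
\bibitem{Riesz} M. Riesz, Int\'egrales de Riemann--Liouville et potentiels, Acta Sci. Math. (Szeged) 9 (1938).
\bibitem{ST} G. Samorodnitsky, M. S. Taqqu, Stable Non-Gaussian Random Processes, Chapman \& Hall, 1994.
\bibitem{Unser} M. Unser, Sampling and (sparse) stochastic processes: a tale of splines and innovation, Proc. SampTA (2015).
\bibitem{VMB} M. Vetterli, P. Marziliano, T. Blu, Sampling signals with finite rate of innovation, IEEE Trans. Signal Process. 50 (2002).
\end{thebibliography}
\end{document}
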